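\documentclass[a4paper,fleqn]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,fullpage}

\renewcommand{\phi}{\varphi}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\lft}{\mathrm{lft}}
\newcommand{\rgt}{\mathrm{rgt}}
\newcommand{\up}{\mathit{up}}
\newcommand{\dn}{\mathit{dn}}
\newcommand{\btw}{\mathrm{btw}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\nxt}{\mathrm{nxt}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\kind}{\mathrm{kind}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\mrg}{\mathrm{mrg}}
\newcommand{\opn}{{\triangleleft}}
\newcommand{\cls}{{\triangleright}}
\newcommand{\lgd}{{\vdash}}
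\newcommand{\rgd}{{\dashv}}

\title{The Complexity of Halpern--Shoham Logic over the Reals:\\
Two Endpoints Reach Third Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
HS, the modal logic of Halpern and Shoham, is the standard temporal logic for properties of time intervals. Its inventors determined the complexity of its satisfiability problem over the rationals and over the natural numbers. Over the reals, they proved $\Sigma^1_1$-hardness and left the exact complexity open. We close this gap with an encoding that resembles one for HyperLTL satisfiability: tuples of traces are merged into single traces, and functions between them are recorded by marks.

First, we show that HS satisfiability over the reals is $\Sigma^2_1$-complete, and therefore lies beyond the whole analytical hierarchy. In particular, some formula is satisfiable if and only if the continuum hypothesis holds. Second, we study restrictions. The complexity is unchanged if there is just one modality for each endpoint, while over Borel valuations the problem is equivalent to truth in second-order arithmetic.
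\end{abstract}

\section{Introduction}

Most temporal logics speak about instants, although actions and processes take time. The logic HS of Halpern and Shoham~\cite{HS91}, first presented in 1986, is the best-known formalism for reasoning about the periods themselves. Its propositions are true or false of intervals, and its modalities follow Allen's relations between intervals~\cite{Allen83}.

For instance, the modality $\dia{B}$ refers to a proper initial part of the current interval and $\dia{E}$ to a proper final part. So the formula
\[
\mathit{transfer}\Rightarrow\big(\dia{B}\mathit{handshake}\wedge[B][E]\neg\mathit{reset}\big)
\]
requires a transfer to open with a handshake and forbids a reset in its interior.

The complexity of HS depends on the flow of time. Halpern and Shoham showed that satisfiability is $\Pi^0_1$-complete over the rationals and $\Sigma^1_1$-complete over the natural numbers. For the reals, the natural model of the continuous change that motivated the logic, they proved $\Sigma^1_1$-hardness and left the exact complexity open~\cite{HS91}. The gap is wide. A valuation consists of sets of pairs of reals, so the direct upper bound is $\Sigma^2_1$, the existential level of third-order arithmetic. All of the analytical hierarchy above $\Sigma^1_1$ lies in between.

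Subsequent work has extended undecidability to much weaker languages, e.g., to the fragment with only $\dia{B}$ and $\dia{E}$ over dense time~\cite{Lodaya00} and to the fragment with only the overlap modality~\cite{BDGMS14}. Viewing intervals as points of a plane~\cite{Venema90} leads to compass logic and to products of linear modal logics, which are undecidable as well, and in many cases not recursively enumerable~\cite{MR99,RZ01}. Lutz and Wolter proved $\Sigma^1_1$-hardness of satisfiability for spatial counterparts of HS, including one interpreted over real intervals~\cite{LW06}. However, to the best of our knowledge, the lower bound for HS over the reals has not been raised above $\Sigma^1_1$. Uncountability alone does not explain why it should be any higher: point-based temporal logic over the reals also admits arbitrary valuations, and is decidable~\cite{BG85}.

Our main result is that HS satisfiability over the reals is $\Sigma^2_1$-complete. Equivalently, validity is $\Pi^2_1$-complete. The lower bound uses only $\dia{B}$ and $\dia{E}$, and holds over every Dedekind-complete order that contains a copy of the rationals. As a consequence, the set of valid formulas depends on the continuum hypothesis.

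Part of the proof has a parallel in the study of hyperproperties. Mascle and Zimmermann showed that two universal trace quantifiers, followed by existential ones, capture the full complexity of HyperLTL satisfiability~\cite{MZ20}. They merge a tuple of traces into a single trace, record Skolem functions by marks, and name subformulas by fresh propositions. Now, an interval has two endpoints. If a real number could stand for a merged trace, then marked intervals could stand for the operations that copy and erase components, and two endpoints would simulate any number of variables ranging over sets of natural numbers. Traces also represent such sets in the proof that HyperCTL$^*$ satisfiability is $\Sigma^2_1$-complete~\cite{FKTZ25}.

The obstacle is that HyperLTL compares traces letter by letter, whereas a point has no letters. Nor can we write the traces down next to each other, as there are uncountably many of them and the line has room for only countably many disjoint proper intervals. Therefore, we write down only the finite words, and force them to appear in lexicographic order. The traces then appear as limit points. An operation on traces is pinned down by countably many guards, each of which deals with one finite prefix.

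We then ask whether restrictions make the problem easier. Removing modalities does little: one modality moving the left endpoint and one moving the right endpoint suffice for $\Sigma^2_1$-hardness. This also settles the complexity of the modal product of the real line with itself. Admitting only Borel valuations does lower the complexity, but only to that of second-order arithmetic. Table~\ref{tab} gives an overview.

\begin{table}
\caption{Complexity of HS satisfiability.}\label{tab}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
flow of time & valuations & complexity\\
\toprule
$\rats$ & arbitrary & $\Pi^0_1$-complete (\cite{HS91})\\
$\nats$ & arbitrary & $\Sigma^1_1$-complete (\cite{HS91})\\
$\reals$ & Borel & equivalent to second-order arithmetic (Thm.~\ref{thm:borel})\\
$\reals$ & arbitrary & $\Sigma^2_1$-complete (Thms.~\ref{thm:main} and~\ref{thm:fragments})
\end{tabular}
\end{table}

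\section{Definitions}

A linear order is \emph{complete} if each of its nonempty bounded subsets has a supremum and an infimum. It is \emph{compact} if, in addition, it has a least and a greatest element. An \emph{interval} of a linear order is a set $[p,q]$ with $p\le q$, which we identify with the pair of its endpoints. Every interval of a complete order is a compact order. A \emph{valuation} assigns a set of intervals to each atomic proposition.

HS formulas are built from atomic propositions using Boolean connectives and modalities. Given a valuation, a proposition holds at the intervals assigned to it, the connectives are classical, and
\begin{itemize}
\item $[p,q]\models\dia{B}\phi$, if $[p,r]\models\phi$ for some $r$ with $p\le r<q$,
\item $[p,q]\models\dia{E}\phi$, if $[r,q]\models\phi$ for some $r$ with $p<r\le q$,
\item $[p,q]\models\dia{\Bb}\phi$, if $[p,r]\models\phi$ for some $r>q$, and
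\item $[p,q]\models\dia{\Eb}\phi$, if $[r,q]\models\phi$ for some $r<p$.
\end{itemize}
The modalities for the other Allen relations are definable from these~\cite{Venema90}. Our upper bounds apply to all modalities with first-order truth conditions, so it does not matter whether they are added. For a modality~$M$, we write $[M]\phi=\neg\dia{M}\neg\phi$, $\dia{M}^+\phi=\phi\vee\dia{M}\phi$, and $[M]^+\phi=\phi\wedge[M]\phi$. A \emph{BE formula} uses only the modalities $B$ and $E$.

A formula is \emph{satisfiable} over a class of orders if it holds at some interval of some member of the class under some valuation. In the \emph{strict semantics}, only intervals $[p,q]$ with $p<q$ exist. Unless we say otherwise, point intervals are admitted, as they are by Halpern and Shoham.

A \emph{trace} over a finite nonempty alphabet $\Gamma$ is a sequence $t\in\Gamma^\omega$. Its prefix of length $n$ is $t[0,n)$. A map $h\colon\Gamma\to\Gamma$ is applied to words and traces letter by letter.

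Second-order arithmetic is the logic of $(\nats,+,\cdot)$ with quantifiers over numbers and over sets of numbers. A \emph{$\Sigma^2_1$ formula} has the form $\exists\mathcal{X}_1\ldots\exists\mathcal{X}_m.\psi$ with $m\ge0$, where the $\mathcal{X}_i$ range over subsets of $2^\nats$ and $\psi$ is a formula of second-order arithmetic with additional atoms $Z\in\mathcal{X}_i$. The class $\Sigma^2_1$ contains the sets of numbers defined by such formulas, and $\Pi^2_1$ contains their complements. All reductions are computable many-one reductions. To prove $\Sigma^2_1$-hardness, it suffices to reduce from the set of true $\Sigma^2_1$ sentences.

Finally, we need an auxiliary logic. A \emph{pointer structure} is a linear order expanded by unary predicates and by total unary functions, which we call \emph{pointers}. \emph{Pointer formulas} are first-order formulas that use only the two variables $x$ and $y$. Their atoms are
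\[
P(x),\qquad x<y,\qquad x=y,\qquad f(x)<y,\qquad f(x)=y,\qquad \btw_P(x,y),
\]
and those obtained by exchanging $x$ and $y$. Here, $P$ is a predicate, $f$ is a pointer, and $\btw_P(x,y)$ states that some element of $P$ lies strictly between $x$ and $y$, in either order (cf.~\cite{KLPS16}). The relations $\le$, $>$, and $\ge$ are Boolean abbreviations.

If $\alpha(x)$ has at most $x$ free, then $\alpha(y)$ denotes the result of exchanging the variables throughout, and $\alpha(f(x))$ abbreviates $\exists y.(f(x)=y\wedge\alpha(y))$. In the same way one expresses $f(x)=x$ and $f(x)\le g(x)$. There is no atom comparing $f(x)$ with $g(y)$.

\section{Satisfiability for Arbitrary Valuations}

In this section, we prove the main result.

\begin{theorem}\label{thm:main}
The following problem is $\Sigma^2_1$-complete: Given an HS formula $\phi$, is $\phi$ satisfiable over $\reals$?

The lower bound holds for BE formulas, and over every class of complete orders in which some member contains a copy of $\rats$.
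\end{theorem}

The lower bound rests on three lemmas. The first translates pointer sentences into BE formulas, the second axiomatizes the set of all traces by a pointer sentence, and the third evaluates arithmetic on merged traces.

For the first step, we record a pointer $f$ by marking the interval between $p$ and $f(p)$. An interval $[p,q]$ can then compare $f(p)$ with $q$ by looking for the mark among its initial parts. We translate each formula twice, once for each order of the two variables, as in the translation of two-variable logic into interval neighborhood logic~\cite{BGMS09}.

\begin{lemma}\label{lem:marks}
Given a pointer sentence $\Phi$, one can compute a BE formula $\phi$ such that the following holds for every interval $[a,b]$ of every linear order: $\phi$ holds at $[a,b]$ under some valuation if and only if $\Phi$ holds in some expansion of $([a,b],<)$.
\end{lemma}

\begin{proof}
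Let $\pt=[B]\bot$, which holds exactly at the point intervals. The formulas $\lft(\psi)=\dia{B}^+(\pt\wedge\psi)$ and $\rgt(\psi)=\dia{E}^+(\pt\wedge\psi)$ hold at $[p,q]$ if and only if $\psi$ holds at $[p,p]$ and at $[q,q]$, respectively. Evaluated at $[a,b]$, the operator $[E]^+$ ranges over the subintervals $[p,b]$, the operator $[B]^+$ over the subintervals $[a,p]$, and $\Box=[B]^+[E]^+$ over all subintervals.

A predicate $P$ is represented by a proposition $P$, read at point intervals. A pointer $f$ is represented by propositions $\up_f$, $\dn_f$, $m_f$, and $n_f$, subject to the axioms
\begin{align*}
&\Box\neg(\up_f\wedge\dn_f),\qquad
\Box(m_f\Rightarrow\neg\pt\wedge[B]\neg m_f),\qquad
\Box(n_f\Rightarrow\neg\pt\wedge[E]\neg n_f),\\
&[E]^+\big(\lft(\up_f)\Rightarrow\dia{B}^+m_f\big),\qquad
[B]^+\big(\rgt(\dn_f)\Rightarrow\dia{E}^+n_f\big).
\end{align*}
Suppose they hold at $[a,b]$, and let $p\in[a,b]$. If $\up_f$ holds at $[p,p]$, then there is a unique $q\in(p,b]$ with $[p,q]\models m_f$, and we let $f(p)=q$. If $\dn_f$ holds at $[p,p]$, then there is a unique $q\in[a,p)$ with $[q,p]\models n_f$, and we let $f(p)=q$. Otherwise, we let $f(p)=p$. Every function $f\colon[a,b]\to[a,b]$ arises in this way: if $f(p)>p$, put $\up_f$ on $[p,p]$ and $m_f$ on $[p,f(p)]$, and if $f(p)<p$, put $\dn_f$ on $[p,p]$ and $n_f$ on $[f(p),p]$.

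For each subformula $\alpha$ of $\Phi$, we construct $\alpha^\rightarrow$ and $\alpha^\leftarrow$ such that, for all $[p,q]\subseteq[a,b]$,
\begin{itemize}
\item $[p,q]\models\alpha^\rightarrow$ if and only if $\alpha$ holds for $x=p$ and $y=q$, and
\item $[p,q]\models\alpha^\leftarrow$ if and only if $\alpha$ holds for $x=q$ and $y=p$.
\end{itemize}
Under either assignment, every atom is a Boolean combination of the following statements, each of which is listed with the formula expressing it at $[p,q]$:
\[
\begin{array}{l@{\quad}l@{\qquad\quad}l@{\quad}l}
P(p): & \lft(P) & f(p)=q: & (\lft(\up_f)\wedge m_f)\vee(\pt\wedge\neg\up_f\wedge\neg\dn_f)\\
P(q): & \rgt(P) & f(q)=p: & (\rgt(\dn_f)\wedge n_f)\vee(\pt\wedge\neg\up_f\wedge\neg\dn_f)\\
p=q: & \pt & f(p)>q: & \lft(\up_f)\wedge[B]^+\neg m_f\\
\btw_P(p,q): & \dia{B}\dia{E}(\pt\wedge P) & f(q)<p: & \rgt(\dn_f)\wedge[E]^+\neg n_f
\end{array}
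\]
Both translations commute with the Boolean connectives, and we treat $\forall$ as $\neg\exists\neg$. For $\gamma=\exists y.\alpha$, we take fresh propositions $w_\gamma^\ge$ and $w_\gamma^\le$ with the axioms
\begin{equation}\label{eq:witness}
[E]^+\big(\lft(w_\gamma^\ge)\Leftrightarrow\dia{B}^+\alpha^\rightarrow\big),\qquad
[B]^+\big(\rgt(w_\gamma^\le)\Leftrightarrow\dia{E}^+\alpha^\leftarrow\big).
\end{equation}
They say precisely that $w_\gamma^\ge$ holds at $[p,p]$ if and only if $\alpha$ has a witness $y\in[p,b]$ for $x=p$, and likewise for $w_\gamma^\le$ and $y\in[a,p]$. So we define $\gamma^\rightarrow=\lft(w_\gamma^\ge\vee w_\gamma^\le)$ and $\gamma^\leftarrow=\rgt(w_\gamma^\ge\vee w_\gamma^\le)$. For $\gamma=\exists x.\alpha$, we exchange the two arrows throughout.

Let $\phi$ be the conjunction of $\Phi^\rightarrow$ and all axioms. A valuation satisfying $\phi$ at $[a,b]$ represents a model of $\Phi$. Conversely, a model of $\Phi$ is represented as described above, and the propositions $w_\gamma^\ge$ and $w_\gamma^\le$ are then defined by~\eqref{eq:witness}, from the innermost subformula outwards.
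\qed
\end{proof}

The second step is the core of the proof. We lay out finite words on the line and compare them by order-preserving matchings, a device used to compare Turing machine configurations by Halpern and Shoham~\cite{HS91}. To sort the words, we use the property behind the Burrows--Wheeler transform~\cite{BW94}: prepending a fixed symbol preserves the lexicographic order. Finally, a point carries only finitely many pointers, while a word can have unboundedly many preimages under a map $h$. This is why some words are laid out infinitely often.

\begin{lemma}\label{lem:traces}
Given an alphabet $\Gamma$, one can compute a pointer sentence $\Phi_\Gamma$, whose symbols include a pointer $F_h$ for every $h\colon\Gamma\to\Gamma$, and a pointer formula $\code(x)$ with the following properties.
\begin{enumerate}
\item[(a)] In every model of $\Phi_\Gamma$ on a compact order, there is a bijection $t\mapsto\widehat{t}$ from $\Gamma^\omega$ to the set defined by $\code$ such that $F_h(\widehat{t}\,)=\widehat{h(t)}$ for all $h$ and $t$.
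\item[(b)] Every compact order containing a copy of $\rats$ can be expanded to a model of $\Phi_\Gamma$. On $[0,1]$, the predicates can be chosen countable and the pointers Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the extension of $\Gamma$ by four \emph{stop symbols} $\lgd,\opn,\cls,\rgd$. Fix a linear order on $\Omega$ with
\[
\lgd\;<\;\opn\;<\;a\;<\;\cls\;<\;\rgd\qquad\text{for all }a\in\Gamma.
\]
An \emph{entry} is a word $u\kappa$ with $u\in\Gamma^*$ and a stop symbol $\kappa$. No entry is a prefix of another entry or of a trace. We order entries and traces lexicographically, i.e., by the first position at which they differ. For $\kappa\in\{\lgd,\opn\}$, $\kappa'\in\{\cls,\rgd\}$, and a trace $t$, we have
\begin{equation}\label{eq:prefix}
u\kappa<t<u\kappa'\quad\text{if and only if}\quad u\text{ is a prefix of }t.
\end{equation}
The sentence $\Phi_\Gamma$ is the conjunction of nine requirements. We introduce them gradually and derive their consequences in an arbitrary model on a compact order, which proves~(a). Afterwards, we prove~(b).

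\medskip\noindent\emph{Blocks.}
There is a predicate $P_c$ for every $c\in\Omega$. Its elements are called \emph{letters} with label $c$, and letters labelled by a stop symbol are called \emph{stops}. Let $L(x)$ and $S(x)$ be the disjunctions defining the letters and the stops, and let $\btw_L$ and $\btw_S$ be the corresponding disjunctions of atoms $\btw_{P_c}$. Define
\begin{align*}
\nxt(x,y)&=L(x)\wedge S(y)\wedge\big(x=y\vee(x<y\wedge\neg S(x)\wedge\neg\btw_S(x,y))\big),\\
\acc^<_P(x)&=(\exists y.\,y<x)\wedge\forall y.(y<x\Rightarrow\btw_P(x,y)).
\end{align*}
The first formula says that $y$ is the least stop at or above the letter $x$. The second says that $P$ accumulates at $x$ from the left, and $\acc^>_P$ is its mirror image. We require:
\begin{enumerate}
\item[1.] The predicates $P_c$ are pairwise disjoint.
\item[2.] $\forall x.(L(x)\Rightarrow\exists y.\nxt(x,y))$.
\item[3.] $\forall x.\big((\acc_L^<(x)\Rightarrow\acc_S^<(x))\wedge(\acc_L^>(x)\Rightarrow\acc_S^>(x))\big)$.
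\end{enumerate}
The \emph{block} of a stop $e$ is the set of all $x$ with $\nxt(x,e)$. By Requirement~2, the blocks partition the letters. Each block is convex within the set of letters, and its only stop is its maximum.

Every block is finite. Otherwise, it contains a strictly monotone sequence $d_0,d_1,\ldots$, which has a limit $x$ because the order is compact. The letters accumulate at $x$ from the side of $d_0$. But every point strictly between $d_0$ and $x$ lies strictly between two letters of the block, and so is not a stop. This contradicts Requirement~3.

Hence, every block spells an entry. For $a\in\Gamma$ and a stop symbol $\kappa$, let
\begin{align*}
\first(x)&=L(x)\wedge\forall y.\big(y<x\wedge L(y)\Rightarrow S(y)\vee\btw_S(x,y)\big),\\
\tail_a(x)&=L(x)\wedge\exists y.\big(y<x\wedge\first(y)\wedge P_a(y)\wedge\neg\btw_S(x,y)\big),\\
\kind_\kappa(x)&=\exists y.\big(\nxt(x,y)\wedge P_\kappa(y)\big).
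\end{align*}
These define the first letters of blocks, the remaining letters of the blocks beginning with $a$, and the letters of the blocks ending with $\kappa$.

\medskip\noindent\emph{Matchings.}
Let $A$ and $A'$ be sets of letters defined by pointer formulas. We show how to express two properties of a pointer $f$, using fresh auxiliary pointers each time.

The first property is that $f$ restricts to an order isomorphism from $A$ onto $A'$. We take a pointer $g$, state that $f$ maps $A$ into $A'$ and that $g$ maps $A'$ into $A$, and add $\forall x.\forall y.(A(x)\wedge A'(y)\Rightarrow\mu)$, where
\[
\mu=\big(f(x)=y\Leftrightarrow x=g(y)\big)\wedge\big(f(x)<y\Leftrightarrow x<g(y)\big).
\]
By the first conjunct, $f$ and $g$ are mutually inverse on these sets. Taking $y=f(x')$ in the second one shows that $f(x)<f(x')$ if and only if $x<x'$. Conversely, an isomorphism and its inverse satisfy all of this.

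For the second property, let $A$ and $A'$ be unions of blocks. We call $f$ a \emph{block matching} from $A$ to $A'$ if it restricts to a bijection from $A$ to $A'$ that maps each block increasingly onto a block. The order among the blocks may change. Again, we state that $f$ maps $A$ into $A'$ and that $g$ maps $A'$ into $A$. We take pointers $f^-$ and $f^+$ and require of all $x\in A$ that
\[
\first(f^-(x))\wedge S(f^+(x))\wedge f^-(x)\le f(x)\le f^+(x)\wedge
\forall y.\big(f^-(x)\le y<f^+(x)\Rightarrow\neg S(y)\big).
\]
This says that $f^-(x)$ and $f^+(x)$ are the first and the last letter of the block of $f(x)$. So, for a letter $y$, the pointer formula $f^-(x)\le y\le f^+(x)$ says that $y$ is in the block of $f(x)$. We write it as $f(x)\approx y$, obtain $x\approx g(y)$ in the same way, and add
\[
\forall x.\forall y.\Big(A(x)\wedge A'(y)\Rightarrow
\big(f(x)\approx y\Leftrightarrow x\approx g(y)\big)\wedge\big(f(x)\approx y\Rightarrow\mu\big)\Big).
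\]
Taking $y=f(x)$, and then $x=g(y)$, shows that $f$ and $g$ are mutually inverse. Taking $y=f(x')$ shows that $f(x)$ and $f(x')$ share a block if and only if $x$ and $x'$ do, and that $f$ preserves their order in this case. So $f$ is a block matching. Conversely, every block matching satisfies these sentences when the auxiliary pointers have their intended values.

\medskip\noindent\emph{Sorting.}
The next requirements turn the blocks into a dictionary.
\begin{enumerate}
\item[4.] $\forall x.\forall y.(\first(x)\wedge P_c(x)\wedge\first(y)\wedge P_{c'}(y)\Rightarrow x<y)$, for all $c<c'$ in $\Omega$.
\item[5.] For each stop symbol $\kappa$, some $x$ satisfies $\first(x)\wedge P_\kappa(x)$. For $\kappa\in\{\opn,\cls\}$, it is unique.
\item[6.] For each $a\in\Gamma$, a pointer $f_a$ restricts to an order isomorphism from $L$ onto $\tail_a$, and it maps $P_c$ into $P_c$ for all $c\in\Omega$.
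\end{enumerate}
The set $\tail_a$ contains the stop of each block that it meets. As $f_a$ preserves order and labels, it therefore induces an order-preserving bijection from the set of all blocks to the set of blocks beginning with $a$. It sends a block spelling $s$ to a block spelling $as$.

By Requirement~5 and induction on the length, every entry is spelled by some block, and every entry ending in $\opn$ or $\cls$ is spelled by exactly one block. Moreover, if $s<s'$, then each block spelling $s$ lies to the left of each block spelling $s'$. If the first symbols differ, this is Requirement~4. Otherwise, both entries begin with the same $a\in\Gamma$, and we apply the induction hypothesis to the preimages of the two blocks.

For instance, if $\Gamma=\{a,b\}$ with $a<b$, then the entries ending in $\opn$ or $\cls$ appear in the order
\[
\opn\quad a\opn\quad aa\opn\;\cdots\;aa\cls\quad ab\opn\;\cdots\;ab\cls\quad a\cls\quad
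b\opn\;\cdots\;b\cls\quad\cls .
\]

\medskip\noindent\emph{Traces.}
For $u\in\Gamma^*$, let $\lo(u)$ and $\hi(u)$ be the stops of the blocks spelling $u\opn$ and $u\cls$. For a trace $t$, the sequence $\lo(t[0,n))$ is strictly increasing. We define
\[
\widehat{t}=\sup\nolimits_n\lo(t[0,n))\qquad\text{and}\qquad\code(x)=\acc^<_{P_\opn}(x).
\]
We claim that
\begin{equation}\label{eq:position}
\text{a block spelling $s$ lies strictly left of $\widehat{t}$ if $s<t$, and strictly right of $\widehat{t}$ if $s>t$.}
\end{equation}
Let $n=|s|$. If $s<t$, then $s<t[0,n)\opn$, so the block lies left of $\lo(t[0,n))$. If $s>t$, then $t[0,m)\opn<t[0,n)\cls<s$ for all $m\ge n$. So $\widehat{t}\le\hi(t[0,n))$, and the block lies strictly right of the latter point. This proves the claim.

By~\eqref{eq:prefix} and~\eqref{eq:position}, we have $\lo(u)<\widehat{t}<\hi(u)$ if and only if $u$ is a prefix of $t$. In particular, $t\mapsto\widehat{t}$ is injective. By definition, every $\widehat{t}$ satisfies $\code$.

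Conversely, suppose $\code(x)$ holds. The points $\lo(u)$ below $x$ form a nonempty countable set with supremum $x$ and without a maximum. So there is a sequence $\lo(u_0)<\lo(u_1)<\cdots$ with supremum $x$. As $\Gamma$ is finite and the $u_i$ are distinct, K\"onig's lemma yields a trace $t$ each of whose prefixes is a prefix of infinitely many $u_i$. If $t[0,n)$ is a prefix of $u_i$, then $\lo(t[0,n))\le\lo(u_i)$. Hence, $\widehat{t}\le x$. Furthermore, $u_i\opn<t$ for all $i$. Otherwise, choose $j>i$ such that $u_j$ has the prefix $t[0,|u_i|+1)$. Then $u_j\opn<u_i\opn$, contradicting $\lo(u_i)<\lo(u_j)$. Now~\eqref{eq:position} gives $\lo(u_i)<\widehat{t}$ for all $i$, and so $x=\widehat{t}$. Thus, $t\mapsto\widehat{t}$ is a bijection onto the set defined by $\code$.

\medskip\noindent\emph{Guards.}
For each $h\colon\Gamma\to\Gamma$ and each $\kappa\in\{\lgd,\rgd\}$, we take fresh predicates $Q_c$ for $c\in\Gamma\cup\{\kappa\}$ and fresh pointers $\ell$ and $r$. We suppress their dependence on $h$ and $\kappa$, and write $G$ for the union of the $Q_c$. For each such pair, we require:
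\begin{enumerate}
\item[7.] The $Q_c$ are pairwise disjoint, $Q_\kappa\subseteq P_\kappa$, and $Q_a\subseteq P_{h(a)}$ for all $a\in\Gamma$. Also, $G$ is a union of blocks, i.e., $\forall x.\forall y.(\nxt(x,y)\Rightarrow(G(x)\Leftrightarrow G(y)))$.
\item[8.] The pointer $\ell$ is a block matching from $G$ to $\kind_\opn$, the pointer $r$ is a block matching from $G$ to $\kind_\cls$, and both map $Q_a$ into $P_a$ for all $a\in\Gamma$.
\item[9.] $\forall x.(\code(x)\Rightarrow\code(F_h(x)))$, and
\[
\forall x.\forall y.\big(\code(x)\wedge Q_\kappa(y)\wedge\ell(y)<x<r(y)\Rightarrow\beta_\kappa\big),
\]
where $\beta_\lgd$ is $F_h(x)>y$ and $\beta_\rgd$ is $F_h(x)<y$.
\end{enumerate}
By Requirement~7, the $Q_c$ give each block in $G$ a second labelling $u\kappa$ with $u\in\Gamma^*$, and the block spells $h(u)\kappa$ in its original labelling. We call its stop $y$ a \emph{$\kappa$-guard for $u$}. By Requirement~8, we have $\ell(y)=\lo(u)$ and $r(y)=\hi(u)$. As $\ell$ maps $G$ onto $\kind_\opn$, there is a $\kappa$-guard for every $u$.

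Now, let $t$ be a trace. By Requirement~9, $F_h(\widehat{t}\,)=\widehat{t'}$ for some trace $t'$. Let $u$ be a prefix of $t$, and let $y$ and $y'$ be a $\lgd$-guard and a $\rgd$-guard for $u$. As $\lo(u)<\widehat{t}<\hi(u)$, Requirement~9 gives $y<\widehat{t'}<y'$. By~\eqref{eq:position}, this means $h(u)\lgd<t'<h(u)\rgd$. So $h(u)$ is a prefix of $t'$, by~\eqref{eq:prefix}. As $u$ was arbitrary, $t'=h(t)$. This proves~(a).

\medskip\noindent\emph{Existence of a model.}
Take one block $(s,0)$ for every entry $s$ ending in $\opn$ or $\cls$, and blocks $(s,0),(s,1),\ldots$ for every entry $s$ ending in $\lgd$ or $\rgd$. The block $(s,i)$ consists of $|s|$ letters spelling $s$. Order the blocks by $s$ and then by $i$. This gives a countable linear order of letters, which we embed into the copy of $\rats$.

Requirements~1, 2, 4, and~5 hold by construction. If the letters accumulate at $x$ from one side, then every neighborhood of $x$ on that side contains infinitely many letters. So it contains letters of two blocks, and hence a stop. This is Requirement~3. For Requirement~6, let $f_a$ map $(s,i)$ to the block $(as,i)$ without its first letter. The map $t\mapsto\widehat{t}$ and~\eqref{eq:position} were derived from Requirements~1--6, so they are now available.

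Fix an injection $\nu\colon\Gamma^*\to\nats$. Given $h$ and $\kappa$, let $G$ consist of the blocks $(h(u)\kappa,\nu(u))$ for $u\in\Gamma^*$. Give this block the second labelling $u\kappa$, and let $\ell$ and $r$ map it to $(u\opn,0)$ and $(u\cls,0)$. Then Requirements~7 and~8 hold. Finally, let $F_h(\widehat{t}\,)=\widehat{h(t)}$. If $\lo(u)<\widehat{t}<\hi(u)$, then $h(u)$ is a prefix of $h(t)$. So Requirement~9 follows from~\eqref{eq:prefix} and~\eqref{eq:position}. The auxiliary pointers receive their intended values, and all pointers are the identity wherever they are still undefined.

All predicates are countable, and all pointers other than the $F_h$ are the identity outside a countable set. On $[0,1]$, the map $t\mapsto\widehat{t}$ is Borel, being a countable supremum of continuous maps. By the Lusin--Souslin theorem, an injective Borel map between Polish spaces has a Borel image and a Borel inverse on that image~\cite[Section~15]{Kechris95}. Hence, the $F_h$ are Borel as well.
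\qed
\end{proof}

It remains to evaluate arithmetic with two variables. Like Mascle and Zimmermann~\cite{MZ20}, we merge a whole variable assignment into one trace. They need a closure axiom to ensure that every tuple is represented. Here, this is guaranteed by Lemma~\ref{lem:traces}.

\begin{lemma}\label{lem:merge}
Given a $\Sigma^2_1$ sentence $\sigma$, one can compute a pointer sentence $\Phi_\sigma$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Phi_\sigma$ has a model on a compact order, then $\sigma$ is true.
\item[(b)] If $\sigma$ is true, then every compact order containing a copy of $\rats$ can be expanded to a model of $\Phi_\sigma$.
\item[(c)] If $\sigma$ is a true sentence of second-order arithmetic, then $\Phi_\sigma$ has a model on $[0,1]$ with countable predicates and Borel pointers.
\end{enumerate}
\end{lemma}

\begin{proof}
First, we compute a first-order sentence $\theta$ over $\subseteq$ and further relation symbols such that $\sigma$ is true if and only if some expansion of $(2^\nats,\subseteq)$ satisfies $\theta$. Numbers are represented by singletons, which are definable from $\subseteq$, and membership becomes inclusion. We add relation symbols for zero, successor, addition, and multiplication, and a unary one for each third-order variable. The sentence $\theta$ states that the four arithmetic relations relate only singletons, that they satisfy the Dedekind--Peano axioms and the recursion equations, and that the second-order part of $\sigma$ holds. The induction axiom is a single first-order sentence here, and it covers every set of singletons. So the singletons form a copy of the standard model, the elements of $2^\nats$ represent all of its subsets, and $\theta$ is as desired.

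We replace equalities in $\theta$ by two inclusions and treat $\forall$ as $\neg\exists\neg$. Choose $k$ such that the variables of $\theta$ are among $Z_1,\ldots,Z_k$ and all arities are at most $k$. Let $\Gamma=2^{\{1,\ldots,k\}}$, and define a bijection $\mrg\colon(2^\nats)^k\to\Gamma^\omega$ by
\[
\mrg(N_1,\ldots,N_k)(n)=\{i\mid n\in N_i\}.
\]
We translate each subformula $\eta$ of $\theta$ into a pointer formula $\eta^*(x)$, using a fresh predicate $P_R$ for each added relation symbol $R$. The translation commutes with the Boolean connectives, and
\begin{itemize}
\item $(Z_i\subseteq Z_j)^*$ is $F_h(x)=x$, where $h(a)=a$ if $j\in a$, and $h(a)=a\setminus\{i\}$ otherwise,
\item $(R(Z_{i_1},\ldots,Z_{i_m}))^*$ is $P_R(F_h(x))$, where $h(a)=\{j\le m\mid i_j\in a\}$, and
\item $(\exists Z_i.\eta)^*$ is $\exists y.\big(F_h(x)=y\wedge\exists x.(\code(x)\wedge F_h(x)=y\wedge\eta^*(x))\big)$, where $h(a)=a\setminus\{i\}$.
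\end{itemize}
Let $\Phi_\sigma=\Phi_\Gamma\wedge\exists x.(\code(x)\wedge\theta^*(x))$.

Consider a model of $\Phi_\Gamma$ on a compact order, and write $\lceil N_1,\ldots,N_k\rceil$ for the point $\widehat{t}$ with $t=\mrg(N_1,\ldots,N_k)$. Suppose the predicates $P_R$ and an expansion of $(2^\nats,\subseteq)$ are linked by
\begin{equation}\label{eq:link}
R(N_1,\ldots,N_m)\quad\text{if and only if}\quad
\lceil N_1,\ldots,N_m,\emptyset,\ldots,\emptyset\rceil\in P_R.
\end{equation}
We show by induction that $\eta$ holds of $N_1,\ldots,N_k$ if and only if $\eta^*$ holds of $\lceil N_1,\ldots,N_k\rceil$, using Lemma~\ref{lem:traces}(a) in each of the three cases. In the first case, $h$ fixes the merged trace if and only if no position contains $i$ without $j$. In the second case, $F_h$ maps the point to $\lceil N_{i_1},\ldots,N_{i_m},\emptyset,\ldots,\emptyset\rceil$. In the third case, the inner quantifier ranges over the points of all $k$-tuples, and two of them have the same image under $F_h$ if and only if the tuples agree outside component $i$.

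For~(a), define the relations $R$ from the predicates $P_R$ by~\eqref{eq:link}. For~(b), take the model of Lemma~\ref{lem:traces}(b) and an expansion satisfying $\theta$, and let each $P_R$ be the least set satisfying~\eqref{eq:link}. In the situation of~(c), only the four arithmetic relations occur. They are countable, and hence so are the $P_R$.
\qed
\end{proof}

We can now combine the three steps.

\begin{proof}[of Theorem~\ref{thm:main}]
The upper bound is the standard one (cf.~\cite{HS91}). Code a real by the set of rationals below it, and hence by a subset of $\nats$. A set $\mathcal{T}$ of triples $(\psi,p,q)$, consisting of a formula and the endpoints of an interval, is then coded by a subset of $2^\nats$. A formula $\phi$ is satisfiable if and only if some $\mathcal{T}$ obeys the recursive clauses of the semantics and contains a triple $(\phi,p,q)$. These conditions quantify only over formulas and reals. So satisfiability is defined by a $\Sigma^2_1$ formula.

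For the lower bound, let $\sigma$ be a $\Sigma^2_1$ sentence, and apply Lemma~\ref{lem:marks} to $\Phi_\sigma$ to obtain a BE formula $\phi_\sigma$. If $\phi_\sigma$ holds at an interval of a complete order, then $\Phi_\sigma$ has a model on a compact order, so $\sigma$ is true by Lemma~\ref{lem:merge}(a). Conversely, let $\sigma$ be true. An order containing a copy of $\rats$ has an interval containing such a copy. If the order is complete, then $\phi_\sigma$ is satisfiable at that interval, by Lemmas~\ref{lem:merge}(b) and~\ref{lem:marks}.
\qed
\end{proof}

The truth of a $\Sigma^1_1$ sentence cannot be changed by forcing. This fails for $\Sigma^2_1$ sentences, and therefore for HS satisfiability.

\begin{corollary}
There is a BE formula that, provably in ZFC, is satisfiable over $\reals$ if and only if the continuum hypothesis holds.
\end{corollary}

\begin{proof}
The continuum hypothesis holds if and only if there is a linear order on $2^\nats$ in which every element has only countably many predecessors. Pairs and sequences of sets are coded by single sets, so this is a $\Sigma^2_1$ sentence $\sigma$. Take $\phi_\sigma$.
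\qed
\end{proof}

\section{Satisfiability for Restricted Sets of Modalities}

Having settled the complexity of the full logic, we turn to the fragments generated by its four basic modalities. A formula that uses only $B$ and $\Bb$, or only $E$ and $\Eb$, keeps one endpoint fixed. Its satisfiability thus amounts to the question whether a first-order sentence holds in some expansion of $(\reals,<)$ by unary predicates, which is decidable by a theorem of Burgess and Gurevich~\cite{BG85}.

All other combinations are as hard as the full logic, even without point intervals. We show this by drawing a new diagonal in the plane of intervals and evaluating a BE formula below it. Axiomatizing a diagonal is a familiar step in the study of two-dimensional logics~\cite{MR99,RZ01}.

\begin{theorem}\label{thm:fragments}
Fix a set of modalities containing some $H\in\{E,\Eb\}$ and some $V\in\{B,\Bb\}$. Under either semantics, the following problem is $\Sigma^2_1$-complete: Given an HS formula $\phi$ using only these modalities, is $\phi$ satisfiable over~$\reals$?
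\end{theorem}

\begin{proof}
The upper bound is proved as for Theorem~\ref{thm:main}. For the lower bound, we reduce from satisfiability of BE formulas over $\reals$ with point intervals.

Given a starting interval $[a,b]$ and $i,j\ge0$, let $(i,j)$ denote the result of moving its left endpoint by $i$ in the direction of $H$ and its right endpoint by $j$ in the direction of $V$. Let $W\subseteq[0,\infty)^2$ contain the pairs that denote intervals. On $W$, the modality $H$ increases the first coordinate and $V$ increases the second one.

The length of $(i,j)$ is an affine function $b-a\pm i\pm j$. So $W$ is convex. Also, if $(i,j)\le(i',j')$ componentwise and both are in $W$, then $(i',j)$ or $(i,j')$ is in $W$, as the lengths of the latter two have the same sum as those of the former two. Hence, $\Box\psi=[H]^+[V]^+\psi\wedge[V]^+[H]^+\psi$ holds at $(0,0)$ if and only if $\psi$ holds throughout $W$.

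Let $\phi$ be a BE formula, let $\delta$ be a fresh proposition, and let $\tau=\dia{V}^+\delta$. Obtain $\phi'$ from $\phi$ by recursively replacing $\dia{E}\psi$ with $\dia{H}(\tau\wedge\psi')$ and $\dia{B}\psi$ with $\dia{V}(\tau\wedge\psi')$. Let $\chi$ be the conjunction of $\phi'$ and
\begin{align*}
&\Box\big(\delta\Rightarrow[H][V]^+\neg\delta\wedge[V][H]^+\neg\delta\big),\\
&\dia{H}^+\delta\;\wedge\;[H]^+\big(\dia{H}^+\delta\Rightarrow\dia{V}^+\delta\big)\;\wedge\;
[V]^+\big(\dia{V}^+\delta\Rightarrow\dia{H}^+\delta\big).
\end{align*}

Suppose $\chi$ holds at $[a,b]$. By the first line, the points of $W$ satisfying $\delta$ form an antichain in the componentwise order. By the second line, the antichain contains points $(p,0)$ and $(0,q)$, so it is contained in $[0,p]\times[0,q]$. The second line also gives it a point with first coordinate $i$ for each $i\in[0,p]$, and a point with second coordinate $j$ for each $j\in[0,q]$. Hence, it is the graph of a strictly decreasing bijection $d\colon[0,p]\to[0,q]$.

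The set $\{(i,j)\mid 0\le i\le p,\ 0\le j\le d(i)\}$ is contained in $W$ by convexity, and it consists of the points of $W$ that satisfy $\tau$. The map $[x,y]\mapsto(x,d(y))$ is a bijection from the subintervals of $[0,p]$, including the point intervals, to this set. Under it, $E$-steps correspond to $H$-steps, $B$-steps correspond to $V$-steps, and $[0,p]$ corresponds to $(0,0)$. So $\phi$ holds at $[0,p]$ under the valuation transferred along this map.

Conversely, let $\phi$ be satisfiable. After rescaling, it holds at $[0,p]$ for some $p\in\{0,1\}$. Choose $[a,b]=[0,3]$, so that $W$ contains all $(i,j)$ with $i+j\le p$. Let $\delta$ hold where $i+j=p$, and transfer the valuation along the same map, with $d(i)=p-i$. Then $\chi$ holds at $[a,b]$.
\qed
\end{proof}

The product frame $(\reals,<)\times(\reals,<)$ has the plane as its domain and one modality for increasing each coordinate. For $H=\Eb$ and $V=\Bb$, the set $W$ above is the whole quadrant, i.e., the subframe of the product generated by a point. So we have also determined the complexity of this product, one of those studied by Reynolds and Zakharyaschev~\cite{RZ01}.

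\begin{corollary}
The set of bimodal formulas valid in $(\reals,<)\times(\reals,<)$ is $\Pi^2_1$-complete.
\end{corollary}

\section{Satisfiability for Restricted Valuations}

The lower bound of Theorem~\ref{thm:main} uses arbitrary sets of reals, which are unlikely to describe the behavior of a system. So we now call a valuation \emph{Borel} if it assigns a Borel subset of $\reals^2$ to each proposition, and admit only such valuations. This removes the third-order quantifiers. However, the encoding of traces in Lemma~\ref{lem:traces} is Borel, so all second-order quantifiers remain.

\begin{theorem}\label{thm:borel}
The following problem is many-one equivalent to truth in second-order arithmetic: Given an HS formula $\phi$, is $\phi$ satisfiable over $\reals$ by a Borel valuation?
\end{theorem}

\begin{proof}
For the upper bound, we use two classical facts~\cite[Section~14]{Kechris95}. First, there is a set $U\subseteq2^\nats\times\reals^2$ whose sections are exactly the analytic subsets of $\reals^2$. The usual such set is definable in second-order arithmetic, as its parameter just lists the basic open sets missing a closed subset of $\reals^2\times\nats^\nats$, which is then projected. Second, by Souslin's theorem, a set is Borel if and only if both it and its complement are analytic. Hence, we can quantify over Borel sets by quantifying over pairs of parameters with complementary sections. Given $\phi$, we quantify one Borel set existentially for each of its propositions, and state the first-order truth condition of $\phi$ for some interval.

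For the lower bound, let $\sigma$ be a sentence of second-order arithmetic. We cannot use $\phi_\sigma$ directly, since the propositions $w_\gamma^\ge$ and $w_\gamma^\le$ of Lemma~\ref{lem:marks} need not be Borel. We eliminate them using $\Bb$ and $\Eb$. Take a fresh proposition $\mathit{in}$ with the axiom
\[
[B]^+[E]^+\mathit{in}\;\wedge\;[\Bb][E]^+\neg\mathit{in}\;\wedge\;[\Eb][B]^+\neg\mathit{in}.
\]
If it holds at $[a,b]$, then an interval with an endpoint in $[a,b]$ satisfies $\mathit{in}$ if and only if it is contained in $[a,b]$. Conversely, the axiom holds if $\mathit{in}$ is true exactly on the subintervals of $[a,b]$.

We translate $\Phi_\sigma$ as in Lemma~\ref{lem:marks}, with this axiom in place of the axioms~\eqref{eq:witness}. For $\gamma=\exists y.\alpha$, we use the formulas
\[
\dia{\Bb}^+(\mathit{in}\wedge\alpha^\rightarrow)\qquad\text{and}\qquad
\dia{\Eb}^+(\mathit{in}\wedge\alpha^\leftarrow)
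\]
instead of $w_\gamma^\ge$ and $w_\gamma^\le$, and for $\gamma=\exists x.\alpha$ we again exchange the arrows. At a point interval in $[a,b]$, these formulas have the truth values prescribed by~\eqref{eq:witness}. So the resulting formula $\phi$ still has the property stated in Lemma~\ref{lem:marks}.

If $\phi$ is satisfiable over $\reals$, then $\sigma$ is true by Lemma~\ref{lem:merge}(a). If $\sigma$ is true, take the model on $[0,1]$ given by Lemma~\ref{lem:merge}(c). In the valuation representing it, $\mathit{in}$ is closed and the predicates are countable. For each pointer $f$, the propositions $\up_f$ and $\dn_f$ are given by $f(p)>p$ and $f(p)<p$, and the marks $m_f$ and $n_f$ are the parts above the diagonal of the graph of $f$ and of its converse. As $f$ is Borel, so are these four sets.
\qed
\end{proof}

\section{Conclusion}

We have determined the complexity of Halpern and Shoham's logic over the reals: satisfiability is $\Sigma^2_1$-complete, already with one modality for each endpoint, and it is equivalent to second-order arithmetic for Borel valuations. The lower bounds all rest on the same fact. A countable arrangement of finite words controls continuum many limit points, each of which holds a merged tuple of sets.

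Some questions remain. Over the class of all complete linear orders, Theorem~\ref{thm:main} gives $\Sigma^2_1$-hardness, but the upper bound argument no longer applies, since these orders can be arbitrarily large. Also, we have classified only the fragments generated by $B$, $E$, and their inverses. The exact complexity of other undecidable fragments over the reals, such as the overlap fragment, is not settled here. Finally, Theorem~\ref{thm:borel} uses all four basic modalities, and we do not know whether it holds for BE formulas.

\end{document}
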